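\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath,bm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\setlist[enumerate]{leftmargin=*,label={\rm(\arabic*)}}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\allowdisplaybreaks

\begin{document}
\title{Fermat's polygonal number theorem with repeats for all orders and multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study sums of generalized $m$-gonal numbers in which $\ell_1$ terms occur once and the others are repeated $r$ times. We find the least number of terms needed to represent every positive integer, with no restriction on $m$, $r$, or $\ell_1$. We also allow arbitrary repeats: for $m\geq 7$, a sum with at least three unrepeated terms represents every positive integer as soon as it represents those up to $6m-19$, and this bound is best possible for every $m\geq 36$.
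\end{abstract}
\maketitle

\section{Introduction}

According to a claim of Fermat from 1638, at most $m$ of the $m$-gonal numbers
\[
P_m(x):=(m-2)\binom{x}{2}+x\qquad (x\in\N_0)
\]
are needed to add up to any given positive integer. After the cases of squares and triangular numbers had been settled by Lagrange and Gauss, a proof for all $m$ was given by Cauchy \cite{Cauchy}. Guy \cite{Guy} asked how many terms are really needed when $x$ runs through $\Z$, in which case $P_m(x)$ is called a \emph{generalized $m$-gonal number}. More generally, for $\bm{a}\in\N^{\ell}$ one may repeat the $j$-th term $a_j$ times and ask whether
\[
P_{m,\bm{a}}(\bm{x}):=\sum_{j=1}^{\ell}a_jP_m(x_j)\qquad(\bm{x}\in\Z^{\ell})
\]
is \emph{universal}, that is, whether it represents every positive integer. Write $\ell_m$ for the least $\ell$ such that $\bm{a}=(1,\dots,1)$ gives a universal sum. For $r\geq 2$ and $\ell_1\geq 1$, write $\ell_{m,r,\ell_1}$ for the least $\ell\geq\ell_1$ such that $\bm{a}=(1,\dots,1,r,\dots,r)\in\N^{\ell}$, with $\ell_1$ ones, gives a universal sum. If there is no such $\ell$, we set $\ell_{m,r,\ell_1}=\infty$.

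The main theorem of Banerjee, Batavia, Kane, Kyranbay, Park, Saha, So, and Varyani \cite[Theorem 1.1]{BBK} evaluates $\ell_m$ for $m\notin\{7,9\}$. It also evaluates $\ell_{m,r,r-1}$ for $7\leq r<m-3$ and, if $m$ is large enough, for $2\leq r\leq 6$. D.~Kim \cite{Kim} then settled the case $r=2$, and the work of Park \cite{Park} covers the case $\ell_1\geq 4$. In particular, it is known (see \cite{Kim}) that $\ell_m=3$ for $m\in\{3,5,6\}$, that $\ell_m=4$ for $m\in\{4,7,8\}$, and that $\ell_m=m-4$ for $m\geq 9$. Since $\ell_{m,r,\ell_1}=\ell_1$ whenever $\ell_1\geq\ell_m$, our first result determines $\ell_{m,r,\ell_1}$ in every case.

\begin{theorem}\label{thm:lmr}
Let $m\geq 3$, $r\geq 2$, and $1\leq \ell_1<\ell_m$.
\begin{enumerate}
\item Suppose that $m\geq 9$. If $\ell_1<r-1$, then $\ell_{m,r,\ell_1}=\infty$. If $\ell_1\geq r-1$ and $(r,\ell_1)$ is none of $(2,1)$, $(3,2)$, $(3,3)$, $(4,3)$, then
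\[
\ell_{m,r,\ell_1}=\ell_1+\ceil{\frac{m-4-\ell_1}{r}}.
\]
\item For every $m\geq 9$ we have
\begin{align*}
\ell_{m,2,1}&=\begin{cases}\floor{\frac m2}&\text{if }m\geq 10,\\ 5&\text{if }m=9,\end{cases}
&\ell_{m,3,2}&=\begin{cases}m-2&\text{if }m\not\equiv 2\pmod 3,\\ \frac{2m-4}{3}&\text{if }m\equiv 2\pmod 3,\end{cases}\\
\ell_{m,3,3}&=\floor{\frac{2m-2}{3}},
&\ell_{m,4,3}&=\ceil{\frac{m-2}{4}}+2.
\end{align*}
\item For $m\leq 8$, the finite values of $\ell_{m,r,\ell_1}$ are exactly those in Table \ref{tab:small}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{The finite values of $\ell_{m,r,\ell_1}$ for $m\leq 8$ and $\ell_1<\ell_m$\label{tab:small}}
\begin{tabular}{|c|l|l|l|}
\hline
$m$&$\ell_1=1$&$\ell_1=2$&$\ell_1=3$\\
\hline\hline
$3,6$&$3$ for $r=2$&$3$ for $r=2,4,5$&\\
&&$4$ for $r=3$&\\
\hline
$4$&$4$ for $r=2$&$4$ for $r=2,3$&$4$ for $r\leq 7$\\
\hline
$5$&$3$ for $r=2,3$&$3$ for $r\leq 10$, $r\neq 7$&\\
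&&$4$ for $r=7,11$&\\
\hline
$7$&$4$ for $r=2$&$4$ for $r=2$&$4$ for $r\leq 10$, $r\neq 6$\\
&&$5$ for $r=3$&$5$ for $r=6$\\
\hline
$8$&$4$ for $r=2$&$4$ for $r=2,3$&$4$ for $r\leq 4$\\
\hline
\end{tabular}
\end{table}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Part (1) and the values with $r=2$ follow from \cite{Kim,Park}, and the rows of Table \ref{tab:small} with $m\neq 7$ follow from known universality criteria. To our knowledge, the new values are the family $\ell_{m,3,3}$, the values $\ell_{m,4,3}$ for $9\leq m<62$, the values $\ell_{7,3,2}$ and $\ell_{11,3,2}$, and $\ell_{7,r,3}$ for $4\leq r\leq 10$. It is remarked in \cite{BBK} that the method used there can be pushed to $m\geq 27$ for $r=4$, but no further.
\item The family $\ell_{m,3,3}$ is a further exception to the generic formula, which would predict about half as many terms.
\end{enumerate}
\end{remarks}

The formulas for $\ell_1\geq 3$ come from a theorem about arbitrary repeats. Kane and Liu \cite{KaneLiu} showed that there is a least $\gamma_m$ such that every $P_{m,\bm{a}}$ representing $1,\dots,\gamma_m$ is universal, and B.~M.~Kim and Park \cite{KimPark} proved that $\gamma_m\ll m$. One has $\gamma_3=\gamma_6=8$ \cite{BosmaKane}, $\gamma_4=15$ \cite{Bhargava}, $\gamma_5=109$ \cite{Ju}, and $\gamma_8=60$ \cite{JuOh}. Kamaraj, Kane, and Tomiyasu \cite{KKT} gave an explicit but very large upper bound for $\gamma_7$.

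Park \cite[Theorem 3.6]{Park} found that it suffices to test $1,\dots,m-4$ when the five smallest entries of $\bm{a}$ lie in a certain list. Among the vectors beginning with three ones, this list covers $(1,1,1,1,a_5)$, and $(1,1,1,2,a_5)$ with $a_5\leq 4$. Park also showed that this test fails for the remaining beginnings. We give a sharp criterion which includes all of them.

\begin{theorem}\label{thm:three}
Let $\ell\geq 4$ and $1=a_1=a_2=a_3\leq a_4\leq\dots\leq a_{\ell}$.
\begin{enumerate}
\item For $m\geq 8$, the sum $P_{m,\bm{a}}$ is universal if and only if it represents $1,\dots,m-4$ and, in addition, every $n$ with
\[
\begin{cases}5m-10\leq n\leq 6m-19&\text{if }a_4=2,\\ 2m-4\leq n\leq 3m-10&\text{if }a_4\in\{3,4\}.\end{cases}
\]
\item The sum $P_{7,\bm{a}}$ is universal if and only if it represents $10$ and $16$.
\item For every $m\geq 36$ there is such an $\bm{a}$ for which $P_{m,\bm{a}}$ represents all positive integers except $6m-19$.
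\end{enumerate}
\end{theorem}

Thus for $m\geq 36$ the analogue of $\gamma_m$ for sums with at least three unrepeated terms is exactly $6m-19$. We do not determine $\gamma_m$ itself. With only two unrepeated terms the bound $6m-19$ is false for large $m$, by \cite[Remark 2.2 (5) and Lemma 3.3 (5)]{Park}.

Section \ref{sec:prelim} collects the versions of Cauchy's lemma that we need. Section \ref{sec:general} contains the proofs of Theorem \ref{thm:three} (1) and (3). The heptagonal case needs other ideas and occupies Section \ref{sec:seven}. We deduce Theorem \ref{thm:lmr} in Section \ref{sec:smallr}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M:=m-2$, $|\bm{a}|:=\sum_j a_j$, and intervals consist of integers. Define
\[
R_A(\bm{a}):=\Big\{\sum_j a_jx_j:\ \bm{x}\in\Z^{\ell},\ \sum_j a_j\binom{x_j}{2}=A\Big\}.
\]
Then $P_{m,\bm{a}}$ represents $n$ if and only if $n=MA+B$ for some $A$ and some $B\in R_A(\bm{a})$. We call $A$ the \emph{level}. The condition $B\in R_A(\bm{a})$ says that the system $\sum a_jx_j=B$, $\sum a_jx_j^2=2A+B$ has an integral solution. The substitutions $x_j\mapsto 1-x_j$ and $x_j\mapsto -x_j$ give
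\begin{equation}\label{eqn:sym}
B\in R_A(\bm{a})\iff |\bm{a}|-B\in R_A(\bm{a})\iff -B\in R_{A+B}(\bm{a}).
\end{equation}
Negative levels are empty, so it follows that
\begin{equation}\label{eqn:range}
R_A(\bm{a})\subseteq[-A,|\bm{a}|+A].
\end{equation}
In particular, an integer less than $3M-3$ can only be represented on a level $A\leq 2$. On these levels $x_j\in\{0,1\}$ whenever $a_j\geq 3$, and
\begin{equation}\label{eqn:low}
R_0(1,1,1)=[0,3],\quad R_1(1,1,1)=[-1,4],\quad R_2(1,1,1)=\{-2,-1,1,2,4,5\}.
\end{equation}

With $k$ and $l$ running through $\N_0$, put
\[
\E_1=\E_4:=\{4^k(8l+7)\},\quad \E_2:=\{25^k(5l+2),\,25^k(5l+3)\},\quad \E_3:=\{9^k(9l+6)\}.
\]
We use the following classical facts, which may be found in \cite[pp.~112--113]{Dickson}.

\begin{theorem}\label{thm:ternary}
The forms $x^2+y^2+z^2$, $x^2+5y^2+10z^2$, and $x^2+y^2+3z^2$ represent all non-negative integers outside $\E_1$, $\E_2$, and $\E_3$, respectively. The form $x^2+2y^2+5z^2$ represents all positive integers prime to $5$.
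\end{theorem}

Let $\mathcal{N}:=\{u^2+uv+v^2:u,v\in\Z\}=\{u^2+3v^2:u,v\in\Z\}$. If $x^2+y^2+3z^2\equiv 0,1\pmod 4$, then one of $x,y$, say $y$, has the parity of $z$, and then $y^2+3z^2\in4\mathcal{N}$. Hence
\begin{equation}\label{eqn:Z4Q}
N\in\N_0\setminus\E_3,\ \ N\equiv 0,1\!\!\pmod 4\quad\Longrightarrow\quad N=Z^2+4Q\ \text{ with }Z\in\Z,\ Q\in\mathcal{N}.
\end{equation}

The next lemma is well known. Arguments of this kind go back to Mordell \cite{Mordell}.

\begin{lemma}\label{lem:lattice}
Let $k\leq 5$. Any finite set of vectors in $\Q^k$ with integral Gram matrix is carried into $\Z^k$ by some isometry of $\Q^k$.
\end{lemma}
\begin{proof}
Choose a maximal integral lattice $L\subset\Q^k$ containing the vectors, and let $L^{\#}$ be its dual. For odd $p$ the lattices $L_p$ and $\Z_p^k$ are both maximal, hence isometric \cite[91:2]{OMeara}. So $L^{\#}/L$ is a $2$-group. By maximality, no non-zero class $x$ satisfies $x\cdot x\in\Z$. If $x$ had order $4$, then $2x$ would violate this, so the group is killed by $2$. Therefore $x\mapsto x\cdot x$ is an injective homomorphism into $\frac12\Z/\Z$, and $\det L\leq 2$. As $\det L$ is a square, $L$ is unimodular, and a positive-definite unimodular lattice of rank $k\leq5$ is isometric to $\Z^k$.
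\end{proof}

\begin{lemma}\label{lem:systems}
Let $a,b\in\Z$. Each of the following systems has a solution $\bm{y}\in\Z^4$ under the stated condition.
\begin{enumerate}
\item $\sum y_j^2=a$ and $\sum y_j=b$, if $a\equiv b\pmod 2$ and $4a-b^2\in\N_0\setminus\E_1$.
\item $\sum y_j^2=a$ and $y_1+y_2+y_3+2y_4=b$, if $7a-b^2\in\N_0\setminus\E_1$.
\item $y_1^2+y_2^2+y_3^2+2y_4^2=a$ and $\sum y_j=b$, if $7a-2b^2\in\N_0\setminus\E_1$.
\end{enumerate}
\end{lemma}
Part (1) is Cauchy's lemma (see also \cite{GP}), and systems like (2) and (3) were studied by Sun \cite{SunRestricted}.
\begin{proof}
Regard $\bm{v}=(1,1,1,1)$ or $\bm{v}=(1,1,1,2)$ as a quaternion of norm $N=4$ or $N=7$. Write $Na-b^2=\alpha^2+\beta^2+\gamma^2$. Then $\bm{y}=\frac1N(b+\alpha i+\beta j+\gamma k)\bm{v}$ satisfies $\bm{y}\cdot\bm{y}=a$ and $\bm{y}\cdot\bm{v}=b$. By Lemma \ref{lem:lattice} we may move both vectors into $\Z^4$. Up to signs and order, the only vector of norm $7$ is $(1,1,1,2)$, which proves (2). The vectors of norm $4$ are $(1,1,1,1)$ and $(2,0,0,0)$. In the latter case $b$ is even, hence so are $a$ and $\sum y_j$. The reflection in $(1,1,1,1)$ then keeps $\bm{y}$ integral and sends $\bm{v}$ to $(1,-1,-1,-1)$. This proves (1).

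For (3), put $\bm{h}=(1,1,1,1,0)$ and $\bm{g}=(0,0,0,1,-1)$, write $7a-2b^2=\alpha^2+\beta^2+\gamma^2$, and let
\[
7\bm{y}=b(2,2,2,1,1)+\alpha(2,-1,0,-1,-1)+\beta(0,2,-1,-1,-1)+\gamma(-1,0,2,-1,-1).
\]
The four vectors on the right are orthogonal, and we get $\bm{y}\cdot\bm{y}=a$, $\bm{y}\cdot\bm{h}=b$, and $\bm{y}\cdot\bm{g}=0$. Move $\bm{y},\bm{h},\bm{g}$ into $\Z^5$. Two integral vectors of norms $4$ and $2$ with inner product $1$ can be brought back to $\bm{h}$ and $\bm{g}$ by a signed permutation. Then $y_5=y_4$, and (3) follows.
\end{proof}

For $A,B\in\Z$ set
\[
D_d(A,B):=(d+3)(2A+B)-B^2=2(d+3)A+B(d+3-B).
\]
In the following lemma, the cases $d\in\{1,2,4\}$ are in \cite[Lemma 4.2]{Kim} and \cite[Lemma 3.3]{Park}, and the weights $(1,1,1,3)$ were treated by Meng and Sun \cite{MengSun}. We include proofs of all cases.

\begin{lemma}\label{lem:cauchy}
Suppose that $D:=D_d(A,B)\geq 0$. Then $B\in R_A(1,1,1,d)$ in each of the following cases.
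\begin{enumerate}
\item $d\leq 4$ and $D\notin\E_d$.
\item $d=5$, $B$ is odd, and $5\nmid D$.
\item $d=6$, $3\nmid B$, and $8\mid D$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cases $d=1$ and $d=4$ follow from Lemma \ref{lem:systems} (1) and (2) with $a=2A+B$ and $b=B$. For $d=4$, the congruence $a\equiv b\pmod2$ forces $y_4$ to be even, and we take $x_4=y_4/2$.

For $d=5$, write $2D=\alpha^2+2\beta^2+5\gamma^2$ and consider
\[
\bm{g}=(0,0,0,2,-1),\qquad \bm{v}=(2,2,0,0,0),\qquad \bm{y}=\tfrac14(B+\beta,B-\beta,\alpha,\gamma,2\gamma).
\]
Both $\bm{v}$ and $\bm{y}$ are orthogonal to $\bm{g}$, while $\bm{y}\cdot\bm{v}=B$ and $\bm{y}\cdot\bm{y}=2A+B$ are odd. Move these vectors into $\Z^5$. Integral vectors orthogonal to $(1,1,1,1,1)$ have even norm, so we may again assume that $\bm{g}=(0,0,0,2,-1)$. Its orthogonal complement in $\Z^5$ carries the form $x_1^2+x_2^2+x_3^2+5x_4^2$. Up to signs, the only vector of norm $8$ there which is not divisible by $2$ is $(1,1,1,1)$. This proves (2).

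For the other $d$, we claim that it suffices to find $Z\in\Z$ and $Q\in\mathcal{N}$ with
\begin{equation}\label{eqn:ZQ}
3D=dZ^2+2(d+3)Q,\qquad Z\equiv\pm B\!\!\pmod{d+3},\qquad Z^2\equiv Q\!\!\pmod 3.
\end{equation}
Indeed, choose the sign of $Z$ so that $x_4:=(B-Z)/(d+3)\in\Z$, and set $T:=Z+3x_4$. Since $Q=u^2+uv+v^2\equiv(u-v)^2\pmod 3$, we may assume that $u-v\equiv T\pmod 3$. Let $x_2:=(T-u+v)/3$, $x_1:=x_2+u$, and $x_3:=x_2-v$. Then $x_1+x_2+x_3=T=B-dx_4$ and $3(x_1^2+x_2^2+x_3^2)=T^2+2Q$. The identity
\[
(d+3)\left(T^2+2Q+3dx_4^2\right)-3(T+dx_4)^2=d(T-3x_4)^2+2(d+3)Q
\]
now gives $x_1^2+x_2^2+x_3^2+dx_4^2=2A+B$, proving the claim.

For $d=2$, write $D=x^2+5y^2+10z^2$. As $D$ is even, we may take $Z=\frac{x+5y}{2}$ and $Q=\left(\frac{x-y}{2}\right)^2+3z^2$. The equation in \eqref{eqn:ZQ} holds, and reducing it modulo $5$ and $3$ gives the congruences.

For $d=3$, write $D=Z^2+4Q$ by \eqref{eqn:Z4Q}. Then $Z\equiv B\pmod 2$. From $Z^2+Q\equiv -B^2$ and $Q\not\equiv 2\pmod 3$ we get $Z^2\equiv Q\equiv B^2\pmod 3$.

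For $d=6$ we have $D/8\equiv 1\pmod 3$. Theorem \ref{thm:ternary} therefore gives $D/8=x^2+(3y)^2+3z^2$ with $3\nmid x$. One of the pairs $(Z,u)=(2x,2z)$ and $(Z,u)=(x+3z,x-z)$ has $3\nmid u$. With $Q=u^2+12y^2$ we obtain $D=2Z^2+6Q$ and $Q\equiv Z^2\equiv1\pmod 3$. Hence $2Z^2\equiv 3-B^2\equiv 2B^2\pmod 9$, so that $Z\equiv\pm B\pmod 9$.
\end{proof}

\section{The extension of Fermat's polygonal number theorem to arbitrary repeats}\label{sec:general}

Call $(A,B)$ a \emph{hole} of $\bm{a}$ if $A\geq 0$, $0\leq B\leq|\bm{a}|$, and $B\notin R_A(\bm{a})$. If a level has no hole, then it still has none after an entry $c\leq|\bm{a}|+1$ is appended, because $R_A(\bm{a},c)\supseteq R_A(\bm{a})+\{0,c\}$. This is the mechanism used in \cite{Park}. For the sums considered here, holes may survive however many entries are appended. The main point is that for $a_4\in\{3,4\}$ they are all controlled by level $2$.

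\subsection{Sums of five terms}

\begin{proposition}\label{prop:holes}
Let $\bm{c}=(1,1,1,d,e)$ with $d\leq e\leq d+4$.
\begin{enumerate}
\item If $d=1$, then $\bm{c}$ has no holes.
\item If $d\in\{3,4\}$ and $(A,B)$ is a hole of $\bm{c}$, then $A\geq 2$, the pair $(2,B)$ is also a hole, and there are no holes on the levels $A-1$ and $A-2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(A,B)$ be a hole. By \eqref{eqn:sym} we may assume that $B\leq|\bm{c}|/2$, so that $0\leq B\leq d+3$ and $D:=D_d(A,B)\geq0$. Giving the fifth variable the value $x$ leads to
\[
D_d\left(A-e\tbinom x2,\,B-ex\right)=D-\delta(x),\qquad \delta(x):=ex\left(|\bm{c}|x-2B\right).
\]
By Lemma \ref{lem:cauchy} we have $D\in\E_d$, and we reach a contradiction whenever $D-\delta(x)\in\N_0\setminus\E_d$ for some $x$.

\emph{The case $d=1$.} Here $B$ is even, since otherwise $D\equiv 3\pmod 8$. If $B=2$, then $D\equiv 28\pmod{32}$ and $D-\delta(1)=D-e^2\equiv 27,24,19,12,3\pmod{32}$, a contradiction. If $B\in\{0,4\}$, then $D=16y$ with $y\in\E_1$. For $e\neq4$ we have $\delta(1)\in\{5,12,21,45\}$, so $D-\delta(1)$ is positive and congruent to $3$ modulo $8$ or to $4$ modulo $16$. For $e=4$ we use the fact that no two elements of $\E_1$ differ by $2$. If $B=0$, then $D-\delta(1)=16(y-2)\notin\E_1$. If $B=4$, then $D-\delta(2)=16(y-4)$ and $D-\delta(3)=16(y-12)$. For odd $y$ we have $y-4\equiv3\pmod 8$. For even $y$, the positive integers $y/4-1$ and $y/4-3$ are not both in $\E_1$. This proves (1).

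\emph{The case $d=3$.} Here $B\in\{0,3,6\}$ and $D\equiv 3A\pmod 9$, so $A\not\equiv1\pmod 3$. Suppose that $3\mid A$. Then $D=9y$ with $y\in\E_3$ and $y\equiv0,1\pmod 4$, whence $y\geq 24$. If $3\nmid e$, then $\delta(1)\leq 91$ is prime to $3$, a contradiction. For $(e,B)=(3,3),(6,0),(6,3),(6,6)$ we use $\delta(1)=9$, $\delta(1)=72$, $\delta(1)=36$, and $\delta(-1)=144$, respectively. In each case $(D-\delta)/9$ is positive and prime to $3$. For $(e,B)=(3,0)$, write $D=9^k(9l+6)$ with $k\geq1$. Then $D-\delta(3^{k-1})=9^k(9l+3)\notin\E_3$.

Thus holes only occur for $A\equiv2\pmod 3$. For such $A$, \eqref{eqn:low} and Lemma \ref{lem:cauchy} give
\[
R_2(1,1,1,3)=[-2,8]\setminus3\Z\subseteq R_A(1,1,1,3).
\]
Adding $\{0,e\}$, we find that $R_2(\bm{c})\subseteq R_A(\bm{c})$, as required.

\emph{The case $d=4$.} Here $D=14A+B(7-B)$ is even. The even elements of $\E_4$ are congruent to $0$, $16$, or $28$ modulo $32$, and the first few are $28,60,92,112,124,156,188,220$. If $D=28$, then $A=2$. Otherwise, the congruence $D\equiv B(7-B)\pmod{14}$ gives the lower bounds in Table \ref{tab:delta}. The other entries of the table are values $\delta(x)$ with $x\in\{-1,1,2,3\}$.

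\begin{table}[ht]
\caption{Choices of $\delta$ in the case $d=4$\label{tab:delta}}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$B$&$0$&$1$&$2$&$3$&$4$&$5$&$6$&$7$\\
\hline
$D\geq$&$112$&$188$&$220$&$124$&$124$&$220$&$188$&$112$\\
\hline\hline
$e=4$&$44,176$&$36,52$&$28,144$&$20,68$&$12,112$&$4,84$&&\\
$e=5$&$60,240$&$50$&$40$&$30$&$20,100$&$10$&$120$&\\
$e=6$&$78$&$66$&$54$&$42$&$30$&$18$&$6$&\\
$e=7$&$98$&$84,364$&$70$&$56$&$42$&$168$&$14$&$196,588$\\
$e=8$&$120$&$104$&$88$&$72$&$56$&$40$&$24$&$8$\\
\hline
\end{tabular}
\end{table}

For each of the three classes of $D$ modulo $32$, every non-empty cell contains a $\delta$ with $D-\delta\not\equiv0,16,28\pmod{32}$. Take the first such $\delta$. We must then have $D<\delta$, and only six entries exceed the lower bound in their column.
\begin{itemize}
\item The entries $176$ and $240$ are used only if $D\equiv28\pmod{32}$. Since $7\mid D$ and $D\neq28$, we then have $D\geq252$.
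\item The entry $364$ is used only if $D\equiv16\pmod{32}$, that is, $D\equiv112\pmod{128}$. Since $D\equiv6\pmod{14}$, we then have $D\geq368$.
\item The entries $120$ (for $e=8$) and $196$ force $D=112$, and hence $A=8$.
\item The entry $588$ is used only if $32\mid D$. It forces $D=448$, and hence $A=32$.
\end{itemize}
So either $A=2$ or $(e,A,B)\in\{(8,8,0),(7,8,7),(7,32,7)\}$. In particular, the levels $A-1$ and $A-2$ have no holes. Finally, \eqref{eqn:low} gives $R_2(\bm{c})=([-2,9]\setminus\{0,7\})+\{0,e\}$, which omits $0$ if $e=8$ and omits $7$ if $e=7$.
\end{proof}

\subsection{Sums of arbitrary length}

In this subsection, $m\geq9$, the vector $\bm{a}$ is as in Theorem \ref{thm:three}, and $P_{m,\bm{a}}$ represents $1,\dots,m-4$. Let $k$ be maximal such that $a_j\leq1+a_1+\dots+a_{j-1}$ for all $j\leq k$, and put $\bm{a}':=(a_1,\dots,a_k)$ and $S:=|\bm{a}'|$. As Guy \cite{Guy} observed, only the values $0$ and $1$ of $P_m$ can contribute to an integer less than $m-3$. Since $S+1$ is not a sum of entries of $\bm{a}$, we get
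\begin{equation}\label{eqn:S}
S\geq M-2\geq5.
\end{equation}
Hence $k\geq4$ and $a_4\leq 4$, and $k\geq5$ if $a_4=1$. We write each $n\in\N$ as
\begin{equation}\label{eqn:split}
n=MA+B,\qquad -1\leq B\leq M-2,
\end{equation}
and note that $A\geq1$ if $B=-1$.

\begin{proposition}\label{prop:two}
If $a_4=2$, then $P_{m,\bm{a}}$ represents every $n\in\N$ outside $[5M,6M-7]$.
\end{proposition}
\begin{proof}
Abbreviate $R_A:=R_A(1,1,1,2)$. Since $D_2(A,B)=10A+B(5-B)\equiv-B^2\pmod5$, this number can lie in $\E_2$ only if both $A$ and $B$ are divisible by $5$. Let $\Sigma$ be the set of subset sums of $a_5,\dots,a_k$. Then $\Sigma+[0,5]=[0,S]$, so consecutive elements of $\Sigma$ differ by at most $6$.

Suppose that $n$, written as in \eqref{eqn:split}, is not represented. By Lemma \ref{lem:cauchy} we have $B\neq -1$. The set $B-\Sigma$ meets $[0,5]$ but is disjoint from $R_A$. It therefore contains $0$ or $5$, and $10A\in\E_2$. Thus $5\mid A$, and either $A=5$ or $A\geq20$.

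Assume first that $A\geq20$ and $S\leq20$, so that $M\leq22$. Lemma \ref{lem:cauchy} gives $[0,16]\subseteq R_{A-1}$ and $[-12,0]\subseteq R_{A+1}$. If $B\leq9$, then $B+M\in[0,S+11]\subseteq R_{A-1}+\Sigma$. If $B\geq10$, then $B-M\in R_{A+1}$. Either way $n$ is represented.

Assume next that $A\geq20$ and $S>20$. Every element of $[-11,16]$ prime to $5$ lies in $R_A$. The set $B-\Sigma$ has diameter $S-5\geq16$, so it is not contained in $[-5,10]$. As its gaps are at most $6$, it contains $\{0,-5,-10\}$ or $\{5,10,15\}$. The corresponding values of $D_2$ are $25y$, $25(y-2)$, and $25(y-6)$, where $y=2A/5\geq8$. One of $y,y-2,y-6$ is congruent to $\pm1$ modulo $5$, so $n$ is again represented.

Hence $A=5$ and $n=6M-j$ with $2\leq j\leq M$. If $j\leq\min(6,S)$, then $j\in R_{6-j}(\bm{a}')$, because the levels below $5$ have no holes. Then $-j\in R_6(\bm{a}')$ by \eqref{eqn:sym}, and $n$ is represented. If $j=6$ and $S=5$, then $M=7$ and $B-\Sigma=\{1\}$, which is impossible. Therefore $j\geq7$.
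\end{proof}

\begin{proposition}\label{prop:four}
If $a_4\in\{3,4\}$ and $k=4$, then $P_{m,\bm{a}}$ represents every $n\in\N$ outside $[2M,3M-4]$.
\end{proposition}
\begin{proof}
The integers $3M-3=3P_m(-1)$ and $3M-2=P_m(-2)$ are represented, as is $2M-1=2P_m(-1)+1$. So we may assume that $A\neq2$ in \eqref{eqn:split}. With $d=a_4$ we have $D:=D_d(A,B)\geq0$, and by Lemma \ref{lem:cauchy} we may assume that $D\in\E_d$.

If $d=3$, then $M\in\{7,8\}$ by \eqref{eqn:S}, $B\in\{0,3,6\}$, and $A\geq5$. Replace $(A,B)$ by $(A-1,M)$ if $B=0$, and by $(A+1,B-M)$ otherwise. The new value of $D_3$ is prime to $3$ and is at least $48-16$ or $72-55$, respectively. So $n$ is represented.

If $d=4$, then $M\in\{7,8,9\}$, and either $D\geq188$, or $A=8$ and $B\in\{0,3,4,7\}$. The two differences
\[
D-D_4(A\mp1,B\pm M)=M^2\pm(14-7M+2MB)
\]
are at most $158$, and at least one of them is congruent to $2$ modulo $4$. Since $4\mid D$, this settles the case $D\geq188$. Now let $A=8$. If $B\leq 4$, then $7\leq B+M\leq13$, and $D_4(7,B+M)\in\{98,90,80,68,54,38,20\}$ is not in $\E_4$. If $B=7$, then $M=9$, and $D_4(9,-2)=108\notin\E_4$.
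\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three} (1)]
The conditions are clearly necessary. For $m=8$, a representation of $4$ forces $a_4\leq4$, and the sums $P_{8,(1,1,1,d)}$ with $d\leq4$ are known to be universal \cite{JuOh,SunLagrange}. Let $m\geq9$. By Propositions \ref{prop:two} and \ref{prop:four} we may assume that $a_4\neq2$ and $k\geq5$. Then Proposition \ref{prop:holes} applies to $\bm{c}=(a_1,\dots,a_5)$. Since $1\in R_2(\bm{c})$, no pair $(A,1)$ is a hole of $\bm{c}$. By \eqref{eqn:sym}, $-1\in R_A(\bm{c})$ for all $A\geq1$, so we may assume that $B\geq0$ in \eqref{eqn:split}.

If $\bm{c}$ has no hole on level $A$, then neither has $\bm{a}'$, and $n$ is represented because $B\leq S$. Otherwise $a_4\in\{3,4\}$, $A\geq2$, and $\bm{c}$ has no holes on the levels $A-1$ and $A-2$. We claim that
\begin{equation}\label{eqn:transfer}
R_j(\bm{c})\subseteq R_{A-2+j}(\bm{c})\qquad(j=0,1,2).
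\end{equation}
For elements of $[0,|\bm{c}|]$, this follows from Proposition \ref{prop:holes} (2). By \eqref{eqn:sym} and \eqref{eqn:range}, it remains to see that $-i\in R_{A-2+j}(\bm{c})$ for $1\leq i\leq j$. This is equivalent to $i\in R_{A-2+j-i}(\bm{c})$, which holds because that level is $A-1$ or $A-2$. So \eqref{eqn:transfer} is proved. In the same way $-2,-3\in R_{A+1}(\bm{c})$, which deals with $B\in\{M-2,M-3\}$.

We are left with $0\leq B\leq M-4$. By hypothesis $2M+B$ is represented. Since $2M+B<3M-3$, we have
\[
2M+B=Mj+B'+\sigma,
\]
where $j\leq2$, $B'\in R_j(\bm{c})$, and $\sigma$ is a subset sum of $a_6,\dots,a_{\ell}$. Then $n=M(A-2+j)+B'+\sigma$ is represented by \eqref{eqn:transfer}.
\end{proof}

\subsection{Optimality}
Our example starts from the hole $(5,5)$ of $(1,1,1,2,5)$, which is behind \cite[Remark 2.2 (1)]{Park}, and moves it as far to the right as possible.

\begin{proof}[Proof of Theorem \ref{thm:three} (3)]
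Let $\bm{c}=(1,1,1,2,5)$. Up to signs and the order of $x_1,x_2,x_3$, the solutions of $x_1^2+x_2^2+x_3^2+2x_4^2=10$ are $(3,1,0,0)$, $(2,2,0,1)$, and $(1,1,0,2)$. No choice of signs gives $x_1+x_2+x_3+2x_4=0$. So $0,5\notin R_5(1,1,1,2)$ by \eqref{eqn:sym}. On level $5$, the choices $x_5=-1$ and $x_5=2$ give $B\leq0$ and $B\geq10$, respectively. Hence $R_5(\bm{c})\subseteq[-5,15]\setminus\{5\}$.

As $M-12\geq22$, we may write $M-12=b_1+\dots+b_t$ with $t\geq2$, $b_1=\dots=b_{t-1}=11$, and $11\leq b_t\leq21$. Take
\[
\bm{a}=(1,1,1,2,5,b_1,\dots,b_t,M-12).
\]
Each entry is at most one more than the sum of the preceding ones, and $|\bm{a}|=2M-14$. By Proposition \ref{prop:two}, only $n\in[5M,6M-7]$ can be missed. Lemma \ref{lem:cauchy} gives $[0,9]\subseteq R_4(1,1,1,2)$, so $[0,2M-10]\subseteq R_4(\bm{a})$. This covers $5M\leq n\leq6M-10$. Adding $M-12$ to $3,4\in R_5(1,1,1,2)$ covers $6M-9$ and $6M-8$.

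In a representation of $6M-7<11(M-1)$, all variables after the fifth lie in $\{0,1\}$. So $6M-7=MA+B+\sigma$, where $B\in R_A(\bm{c})$ and $\sigma\leq2M-24$ is a subset sum of $b_1,\dots,b_t,M-12$. By \eqref{eqn:range}, the right-hand side is at most $6M-10$ if $A\leq4$ and at least $6M-6$ if $A\geq6$. If $A=5$, then $|B-5|=|M-12-\sigma|$ is a subset sum of the $b_i$, so it is $0$ or at least $11$. This contradicts the description of $R_5(\bm{c})$.
\end{proof}

\section{The case \texorpdfstring{$m=7$}{m=7}}\label{sec:seven}

Since $40P_7(x)+9=(10x-3)^2$, the generalized heptagonal numbers are the integers $(X^2-9)/40$ with $X$ odd and $X\equiv\pm2\pmod5$. They begin
\[
0,1,4,7,13,18,27,34,46,55,70,81,99,112,133,148,172,189.
\]
It is conjectured that only $10$, $16$, $76$, and $307$ are not sums of three of them (see \cite{Guy,MengSun}). The following partial result is enough for us. Its proof uses two classical devices, the reflection behind R\'ealis's identity and an argument of B.~W.~Jones for the form $x^2+2y^2$.

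\begin{lemma}\label{lem:hept}
Let $n\in\N_0$.
\begin{enumerate}
\item If $n\leq75$, then $n$ is a sum of three generalized heptagonal numbers if and only if $n\notin\{10,16\}$.
\item If $n\equiv2\pmod3$ or $9\mid n$, then $n$ is a sum of three generalized heptagonal numbers.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sums of two generalized heptagonal numbers up to $75$ are
\begin{gather*}
0,1,2,4,5,7,8,11,13,14,17,18,19,20,22,25,26,27,28,31,34,35,\\
36,38,40,41,45,46,47,50,52,53,54,55,56,59,61,62,64,68,70,71,73,74.
\end{gather*}
Adding $0$, $1$, $4$, $7$, or $13$ produces every $n\leq 75$ except $10$ and $16$.

(2) Write $N:=40n+27=X^2+Y^2+Z^2$. If $9\mid n$, then we choose $X,Y,Z$ divisible by $3$, which is possible because $N/9\equiv3\pmod8$. All coordinates in any representation of $N$ are odd, so we are done if they are all congruent to $\pm2$ modulo $5$. Otherwise we may assume that $(X,Y,Z)\equiv(1,-1,0)\pmod5$. If moreover $3\mid X-Y+Z$, then
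\[
(X,Y,Z)-\tfrac23(X-Y+Z)(1,-1,1)
\]
is an integral vector of norm $N$ congruent to $(-2,2,2)$ modulo $5$, and we are again done. This covers the case $9\mid n$.

If $n\equiv2\pmod3$, then exactly one coordinate is divisible by $3$. If $3\nmid Z$, then $3\mid X-Y+Z$ for a suitable sign of $Z$. If $3\mid Z$, then we are done unless $3\mid X+Y$. In that case write $X=q+p$ and $Y=q-p$, so that $N=2p^2+Z^2+2q^2$. The non-zero element $Z+q\sqrt{-2}$ of $\Z[\sqrt{-2}]$ is divisible by $15$. Replace each prime factor $1-\sqrt{-2}$ in it by $1+\sqrt{-2}$. The result $Z'+q'\sqrt{-2}$ has the same norm and is divisible by $5$ but not by $3$. Since its norm is divisible by $3$, we have $3\nmid Z'$. The case already treated now applies to $(q'+p,q'-p,Z')$.
\end{proof}

\begin{proposition}\label{prop:seven}
For $1\leq r\leq10$, the sum $P_{7,(1,1,1,r)}$ represents every $n\in\N\setminus\{10,16\}$.
\end{proposition}
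\begin{proof}
By Lemma \ref{lem:hept} (1) we may assume that $n\geq76$.

\emph{The cases $r=1,4,7,10$.} If $3\mid n$, then $n-r\equiv2\pmod3$. If $n\equiv1\pmod3$, then one of $n-r$, $n-4r$, $n-7r$ is divisible by $9$. So Lemma \ref{lem:hept} (2) gives the claim.

\emph{The cases $r=2,3$.} Write $n=5A+B$ and use Lemma \ref{lem:cauchy} (1). For $r=2$, choose $B\in[0,5]$ such that $A$ and $B$ are not both divisible by $5$. For $r=3$, choose $B\in\{-2,1,2,4,5\}$.

\emph{The case $r=5$.} If $n=5A+B$, then
\begin{equation}\label{eqn:D5}
5D_5(A,B)=16n+24B-5B^2.
\end{equation}
There are two odd $B\equiv n\pmod5$ in $[-7,11]$. The corresponding values of $D_5$ are positive and incongruent modulo $5$, so Lemma \ref{lem:cauchy} (2) applies to one of them.

\emph{The case $r=6$.} Put $g(B):=B(5B-27)/2$. If $g(B)\equiv9n\pmod{20}$, then $n=5A+B$ for some $A$, and $D_6(A,B)=\frac25(9n-g(B))$ is divisible by $8$. The integers
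\[
B=-25,14,28,2,16,-10,4,13,7,1,-5,-11,8,17,-4,5,-1,-2,-13,-14
\]
are prime to $3$ and give $g(B)\equiv0,1,\dots,19\pmod{20}$, in this order. They satisfy $g(B)\leq679<9n$, apart from $g(-25)=1900$ and $g(28)=1582$. So Lemma \ref{lem:cauchy} (3) applies unless $n\equiv0\pmod{20}$ and $n\leq200$, or $n\equiv18\pmod{20}$ and $n\leq158$. These integers are
\begin{gather*}
80=46+34,\quad 100=99+1,\quad 120=112+7+1,\quad 140=133+7,\\
160=133+27,\quad 180=172+7+1,\quad 200=189+7+4,\quad 78=70+7+1,\\
98=81+13+4,\quad 118=99+18+1,\quad 138=133+4+1,\quad 158=112+46.
\end{gather*}

\emph{The case $r=8$.} By Lemma \ref{lem:hept} (2) we may assume that $n\equiv3,6\pmod9$, since $n-8\equiv2\pmod3$ when $n\equiv1\pmod3$. Write $8n+17=5a+4b$ with $b\in\{0,\pm14,\pm28\}$. Then $a\equiv5\pmod 8$ and $7a-2b^2\equiv3\pmod8$. The latter number is positive unless $b=28$ and $n\leq151$, or $b=-28$ and $n\leq123$. In these cases $n\equiv0$ or $n\equiv 2\pmod5$, respectively, which leaves $n=120$ (see above) and
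\[
105=46+46+13,\quad 150=133+13+4,\quad 87=70+13+4,\quad 102=34+34+34.
\]
For all other $n$, take $\bm{y}$ from Lemma \ref{lem:systems} (3). Then $y_4\equiv a+b\pmod 2$ is odd. The vector $\frac{2b}{7}(2,2,2,1)-\bm{y}$ solves the same system, and its last coordinate is congruent to $-y_4$ modulo $4$. So we may assume that $y_4\equiv1\pmod4$. Put $X_j=2+5y_j$ for $j\leq3$ and $W=(1+5y_4)/2$. Then
\[
X_1^2+X_2^2+X_3^2+8W^2=14+20b+25a=40n+99.
\]
Here $W\equiv3\pmod{10}$, and reduction modulo $8$ shows that the $X_j$ are odd. Thus $n$ is represented.

\emph{The case $r=9$.} Choose $b\in[-14,13]$ with $b\equiv1\pmod3$ and $b\equiv n-3\pmod{10}$, and set $a:=\frac25(n+2-b)\equiv2\pmod4$. Then $7a-b^2\equiv1,2\pmod4$ and $5(7a-b^2)\geq14(n+2)-1027>0$. Take $\bm{y}$ from Lemma \ref{lem:systems} (2) and put $\bm{q}=(1,1,1,2)+5\bm{y}$. We have $\sum q_j^2=7+10b+25a=10n+27$, so $s:=\sum q_j$ is an odd multiple of $5$. The integers $X_j:=s-2q_j$ satisfy
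\[
X_1^2+X_2^2+X_3^2+X_4^2=40n+108,\qquad (X_1,X_2,X_3,X_4)\equiv(3,3,3,1)\pmod{10}.
\]
Moreover $X_4\equiv s+q_4=7+5b\equiv0\pmod3$. Hence $X_4=3W$ with $W\equiv7\pmod{10}$, and $n$ is represented.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three} (2)]
If $10$ is represented, then $a_4\leq10$ by Lemma \ref{lem:hept} (1). The claim now follows from Proposition \ref{prop:seven}.
\end{proof}

We need one further sum, which has only two unrepeated terms.

\begin{proposition}\label{prop:11333}
The sum $P_{7,(1,1,3,3,3)}$ is universal.
\end{proposition}
\begin{proof}
We first try to write $n=p+3n'$, where $p$ and $n'$ are sums of two and of three generalized heptagonal numbers. For $n\leq47$, Lemma \ref{lem:hept} (1) allows $p\in\{0,1,2\}$, except for $30=27+3$, $31=4+3\cdot9$, and $32=5+3\cdot9$. Let $n\geq48$. If $n\not\equiv0,3\pmod9$, then some $p\in\{0,1,2,4,5,7,8\}$ gives $n'\equiv2\pmod3$. If $9\mid n$, then some $p\in\{0,18,36\}$ gives $9\mid n'$. In both cases Lemma \ref{lem:hept} (2) applies.

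If $n\equiv3\pmod9$, write $n=5A+B$ with $B\in\{-9,-3,3,9,15\}$. By \eqref{eqn:D5}, the integer $D=8(2A+B)-B^2$ is positive and divisible by $3$ but not by $9$. Also $D/3\equiv5\pmod8$. By \eqref{eqn:Z4Q} we have $D/3=Z^2+4(Y^2+3U^2)$ with $Z$ and $Y+U$ odd. Choose the sign of $Z$ so that $t:=(B-Z)/4\in\Z$, and put $s:=Z+t$ and $X:=3U$. Then
\[
s+3t=B,\qquad s^2+X^2+3t^2+3Y^2=2(2A+B)\equiv2\pmod4.
\]
As $s+t$ and $X+Y$ are odd, this forces $s\equiv X$ and $t\equiv Y\pmod2$. The vector $\frac12(s+X,s-X,t+Y,t-Y)$ shows that $B\in R_A(1,1,3,3)$.
\end{proof}

\section{Small choices of \texorpdfstring{$r$}{r}}\label{sec:smallr}

\begin{proof}[Proof of Theorem \ref{thm:lmr} (1) and (2)]
Let $\bm{a}$ consist of $\ell_1$ ones and $t$ entries equal to $r$, and let $S=\ell_1+rt$. Since $\ell_1<m-4$, the integers $1,\dots,m-4$ are all represented if and only if $r\leq\ell_1+1$ and $S\geq m-4$. For $\ell_1\geq4$, this is equivalent to universality by Theorem \ref{thm:three} (1). For $r=2$, the stated values are those of \cite[Theorem 3.2]{Kim}: if $\ell_1\geq 2$, then the sum is universal exactly when $S\geq m-4$, and if $\ell_1=1$, exactly when $t\geq\max\left(4,\floor{\frac m2}-1\right)$. The pairs $(r,\ell_1)=(3,3),(4,3),(3,2)$ remain.

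Let $\ell_1=3$, $r\in\{3,4\}$, and $S\geq M-2$. By \eqref{eqn:low},
\[
R_0(\bm{a})=[0,S],\quad R_1(\bm{a})=[-1,S+1],\quad R_2(\bm{a})=\{-2,-1,1,2,4,5\}+\{0,r,\dots,rt\}.
\]
Hence for $0\leq B\leq M-4$, the integer $2M+B$ is represented if and only if $B\in R_2(\bm{a})$ or $M+B\leq S+1$. The values of $B$ in this range which are missing from $R_2(\bm{a})$ are $B=0$ if $r=4$, and the multiples of $3$ if $r=3$. By Theorem \ref{thm:three} (1), the sum is therefore universal if and only if
\[
4t+4\geq M\quad\text{for }r=4,\qquad\qquad 3t+4\geq M+3\floor{\frac{M-4}{3}}\quad\text{for }r=3.
\]
Each of these inequalities implies $S\geq M-2$. The least values of $3+t$ are $\ceil{\frac{m-2}{4}}+2$ and $\ceil{\frac m3}+\floor{\frac m3}-1=\floor{\frac{2m-2}{3}}$, respectively.

The formula for $\ell_{m,3,2}$ is \cite[Theorem 1.1 (3)]{BBK} unless $m\in\{9,11\}$. For $m=9$ we argue as in \cite{BBK}. The choice $t=5$ suffices because $\ell_9=5$. In a representation of $17$ the unrepeated terms must contribute $2$, which forces $t\geq5$.

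For $m=11$, the generalized polygonal numbers begin $0,1,8,11,25,30$. In a representation of $13$ the unrepeated terms must contribute $1$, so $t\geq4$. Now let $t=4$. The unrepeated terms represent every
\[
p\in\{0,9,12,30\}\cup\{1,16,19,22\}\cup\{2,8,11,26\}.
\]
Each $n\leq34$ other than $27=3(8+1)$ equals $p+3j$ with $0\leq j\leq4$. For $B\in\{-1,1,3,5\}$, the numbers $p+3B$ include
\[
3,6,\dots,27,\qquad 10,13,\dots,34,\qquad 5,8,\dots,29,
\]
which form a complete set of residues modulo $27$. So each $n\geq35$ equals $p+3(9A+B)$ with $A\geq1$. Since $D_1(A,B)$ is positive and congruent to $3$ modulo $8$, Lemma \ref{lem:cauchy} shows that $9A+B$ is a sum of four generalized $11$-gonal numbers. Hence $\ell_{11,3,2}=6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lmr} (3)]
For $m\neq7$, the entries are read off from the classifications of universal sums in \cite{Bhargava,BosmaKane,Ju,JuOh}, or equivalently by testing the integers up to $\gamma_m$.

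Let $m=7$. If $\ell_1\leq2$, then representing $\ell_1+1$ requires $r\leq\ell_1+1$. For $r=2$, Kim \cite[proof of Theorem 1.1]{Kim} showed that the sums with four terms are universal and those with three terms are not. For $(r,\ell_1)=(3,2)$, the integer $9$ needs three repeated terms, and three suffice by Proposition \ref{prop:11333}.

Finally, let $\ell_1=3$. By Lemma \ref{lem:hept} (1), the integer $10$ cannot be represented if $r>10$. For $r\leq10$, one repeated term gives $10$, and it also gives $16$ unless $r=6$. For $r=6$ the integer $16=4+6+6$ needs exactly two repeated terms. Theorem \ref{thm:three} (2) completes the proof.
\end{proof}

\end{document}
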